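\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{euscript}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ima}{Im}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\EuScript{A}}
\def\cL{\EuScript{L}}
\def\Id{\mathrm{Id}}

\title[Smooth linearization by superposition]{Smooth linearization under
polynomial behaviour by superposition of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $C^1$ linearization theorem of
Backes, Dragi\v cevi\'c and Zhang for difference equations whose linear part has
a nonuniform polynomial dichotomy and satisfies spectral gap and band conditions.
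The conjugacy is built on complete solutions. The spectral components of a linear
solution are added one at a time, and every sum is corrected by the same
contraction lemma. The proof uses no reduction to an exponential dichotomy, no
invariant foliations and no earlier linearization theorem.

\vskip 0.2cm
\noindent{\bf AMS (2020) subject classification:} 37C15, 37C60, 37D25
\end{abstract}

\maketitle

\section{Introduction}

A dichotomy splits the solutions of a linear equation $y_{n+1}=A_ny_n$ into a
part that decays in forward time and a part that decays in backward time. In the
classical theory, which goes back to Perron~\cite{Per}, the decay is exponential.
Nonautonomous equations also allow slower rates, with constants that deteriorate
as the initial time grows. The \emph{nonuniform polynomial dichotomies} of
Barreira and Valls~\cite{BV} and of Bento and Silva~\cite{BS} have both features.

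The linearization problem for a perturbed equation $x_{n+1}=A_nx_n+g_n(x_n)$
asks for changes of variables $\psi_n$ such that
\[
\psi_{n+1}\circ(A_n+g_n)=A_n\circ\psi_n .
\]
This identity can be solved recursively, so the real question is how well
$\psi_n$ can be controlled as $n\to\infty$. Backes, Dragi\v cevi\'c and
Zhang~\cite[Theorem~3]{BDZ} answered it for nonuniform polynomial dichotomies.
Under gap and band conditions on the dichotomy spectrum they obtained global
$C^1$ diffeomorphisms $\psi_n$, with bounds on $D\psi_n$ and $D\psi_n^{-1}$ near
the origin that reflect only the nonuniformity of the dichotomy. Our purpose is
to give a simpler proof of their theorem, which is Theorem~\ref{thm:main} below.

For autonomous systems, smooth linearization goes back to Sternberg~\cite{Ste},
Hartman~\cite{Har} and Belitskii~\cite{Bel}. The gap and band conditions come
from work in Banach spaces by Rodrigues and Sol\`a-Morales~\cite{RS1,RS2} and by
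Zhang, Zhang and Jarczyk~\cite{ZZJ}, and the proof in~\cite{BDZ} is a reduction
to that theory. The equation is sampled at the times $2^n$, and Gronwall
estimates transfer the hypotheses to the sampled equation, whose linear part has
an exponential dichotomy. Following Dragi\v cevi\'c, Zhang and Zhang~\cite{DZZ},
the sampled equation is then turned into a single map of a sequence space, to
which a global form of the theorem of~\cite{ZZJ} applies. That theorem carries
the main difficulty. One constructs two $C^1$ invariant foliations by the fiber
contraction theorem, decouples the map along them, and linearizes the resulting
contraction and expansion. The recent extension~\cite{BDZ26} to general growth
rates takes the same route, with the time rescaling of~\cite{DS}.

We work with the given equation and construct $\psi_n^{-1}$ directly. Split a
linear solution into its spectral components, $y=y^1+\dots+y^r$. Starting from
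zero, add the stable components one at a time, slowest first, and after each
addition correct the sum to a nonlinear solution. Do the same with the unstable
components. Then add the two results and correct once more. Each correction is
an application of Lemma~\ref{lem}. The band conditions give the hypotheses of
that lemma for the first $r$ corrections, and the gap condition gives them for
the last one. No change of variables is made along the way, so all estimates
concern the original maps $g_n$ and there is no loss of regularity to track.

Several ingredients are borrowed. Lemma~\ref{lem} is a standard
Lyapunov--Perron argument. It can be read as a weighted shadowing lemma in the
manner of Palmer~\cite{Pal}, and shadowing was used for nonautonomous $C^0$
linearization in~\cite{BD}. Treating the slowest directions first is the order
of Hartman's induction~\cite{Har}. The closest precedent for our last correction
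is~\cite{RS2}, where, for one stable and one unstable band, the conjugacy
equation is split into a stable part, an unstable part and a part vanishing on
both axes. Exploiting the gap condition through different weights for a solution
and its derivative is an idea taken from~\cite[Section~3]{ZZJ}. The adapted norms
and the extension to negative times follow~\cite{BDZ}. What we believe to be new
is the superposition scheme, which replaces the whole chain of reductions
described above.

Section~\ref{sec:dich} contains the definitions and the spectral splitting.
Section~\ref{sec:line} contains the construction, and Section~\ref{sec:main}
deduces the main theorem. The classical argument for the splitting is given in
the Appendix.

\section{Polynomial dichotomy and spectral splitting}\label{sec:dich}

Let $\N=\{1,2,\dots\}$ and fix a norm $\|\cdot\|$ on $\R^d$. For a sequence
$(A_n)$ of invertible operators on $\R^d$, let $\cA(m,n)$ be determined by
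$\cA(n,n)=\Id$ and $\cA(m+1,n)=A_m\cA(m,n)$. Projections $P_n$ are
\emph{invariant} if $A_nP_n=P_{n+1}A_n$, and we write $Q_n=\Id-P_n$. An
\emph{invariant splitting} consists of invariant projections
$P_n^1,\dots,P_n^r$ with sum $\Id$ such that $P_n^iP_n^j=0$ for $i\ne j$.

We also use norms $|\cdot|_n$ that depend on time. Single bars always mean that
a vector at time $n$ is measured in $|\cdot|_n$, and that an operator is
measured in the induced norm. Thus $|\cA(m,n)|$ is the operator norm from
$|\cdot|_n$ to $|\cdot|_m$, and $|Dg_n(x)|$ is the one from $|\cdot|_n$ to
$|\cdot|_{n+1}$.

\subsection{Dichotomies and adapted norms}

\begin{definition}\label{def:dich}
The sequence $(A_n)_{n\in\N}$ has a \emph{nonuniform strong polynomial
dichotomy} if there are invariant projections $P_n$ and constants $K>0$,
$a\ge\lambda>0$, $\varepsilon\ge0$ such that, for $m\ge n$,
\begin{align*}
\|\cA(m,n)P_n\|&\le K(m/n)^{-\lambda}n^\varepsilon,&
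\|\cA(n,m)Q_m\|&\le K(m/n)^{-\lambda}m^\varepsilon,\\
\|\cA(m,n)\|&\le K(m/n)^{a}n^\varepsilon,&
\|\cA(n,m)\|&\le K(m/n)^{a}m^\varepsilon .
\end{align*}
It has a \emph{strong polynomial dichotomy with respect to norms $|\cdot|_n$} if
the same holds with $\varepsilon=0$ and with $|\cdot|$ in place of $\|\cdot\|$.
\end{definition}

The norms attached in~\cite{BDZ} to a nonuniform strong polynomial dichotomy are
\begin{equation}\label{lyap}
\begin{split}
|x|_n={}&\sup_{m\ge n}(\tfrac mn)^{\lambda}\|\cA(m,n)P_nx\|
        +\sup_{m<n}(\tfrac mn)^{a}\|\cA(m,n)P_nx\|\\
       &+\sup_{m<n}(\tfrac mn)^{-\lambda}\|\cA(m,n)Q_nx\|
        +\sup_{m\ge n}(\tfrac mn)^{-a}\|\cA(m,n)Q_nx\|,
\end{split}
\end{equation}
where $\sup\emptyset=0$. The first and third terms are at most
$Kn^\varepsilon\|x\|$, and the other two are at most
$K^2n^{2\varepsilon}\|x\|$. Taking $m=n$ gives $|x|_n\ge\|P_nx\|+\|Q_nx\|$.
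Hence, for some $C>0$,
\begin{equation}\label{norms}
\|x\|\le|x|_n\le Cn^{2\varepsilon}\|x\|,\qquad x\in\R^d,\ n\in\N .
\end{equation}
We shall need nothing else about the formula~\eqref{lyap}.

\subsection{The dichotomy spectrum}

\begin{definition}
The \emph{spectrum} $\Sigma$ of $(A_n)_{n\in\N}$ with respect to norms
$|\cdot|_n$ consists of those $\tau\in\R$ for which
$\big((\frac{n+1}n)^{-\tau}A_n\big)_{n\in\N}$ has no strong polynomial dichotomy
with respect to these norms.
\end{definition}

\begin{proposition}\label{prop}
Suppose that $\Sigma$ is a union of compact intervals $I_1<\dots<I_r$, and let
$I_i\subset(\alpha_i,\beta_i)$. Then there are an invariant splitting
$P_n^1,\dots,P_n^r$ and constants $K\ge1$, $\delta>0$ such that
\[
|\cA(m,n)P_n^i|\le
\begin{cases}
K(m/n)^{\beta_i-\delta},&m\ge n,\\
K(m/n)^{\alpha_i+\delta},&m\le n.
\end{cases}
\]
\end{proposition}

The proof is in the Appendix.

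\section{Smooth linearization on the whole line}\label{sec:line}

\subsection{Setting and statement}

In this section time runs over $\Z$. Growth is measured by a sequence $(t_m)$
with
\[
h_m:=t_{m+1}-t_m\in(0,1],\qquad t_m\to\pm\infty\ \text{ as }m\to\pm\infty .
\]
In the application, $t_m=\log m$ for $m\ge1$. We are given norms $|\cdot|_m$,
invertible operators $A_m$, and an invariant splitting such that
\begin{equation}\label{split}
|\cA(m,n)P_n^i|\le
\begin{cases}
Ke^{(\beta_i-\delta)(t_m-t_n)},&m\ge n,\\
Ke^{(\alpha_i+\delta)(t_m-t_n)},&m\le n,
\end{cases}
\qquad 1\le i\le r .
\end{equation}
Here $K\ge1$, $\delta>0$ and
$-N<\alpha_1<\beta_1<\dots<\alpha_r<\beta_r<N$. Put $\beta_0=-N$ and
$\alpha_{r+1}=N$. We assume that $\beta_k<0<\alpha_{k+1}$ for some
$0\le k\le r$. The band conditions are
\begin{equation}\label{band}
\beta_i+\beta_k\le\alpha_i\quad(1\le i\le k),\qquad
\beta_j\le\alpha_j+\alpha_{k+1}\quad(k<j\le r),
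\end{equation}
and the gap condition, which is automatic if $k=0$ or $k=r$, is
\begin{equation}\label{gap}
\beta_k+\beta_r\le\alpha_{k+1},\qquad \beta_k\le\alpha_1+\alpha_{k+1}.
\end{equation}
We study the equation
\begin{equation}\label{NL}
x_{m+1}=A_mx_m+g_m(x_m),\qquad m\in\Z,
\end{equation}
where the maps $g_m\colon\R^d\to\R^d$ are $C^1$, $g_m(0)=0$, $Dg_m(0)=0$, and
\begin{equation}\label{g}
|Dg_m(x)|\le\eta h_m,\qquad |Dg_m(x)-Dg_m(x')|\le Lh_m|x-x'|
\end{equation}
for all $x,x'\in\R^d$, with constants $\eta,L>0$.

\begin{theorem}\label{thm:line}
There are $\eta_0,\rho>0$, depending only on $K,\delta,N,r$, with the following
property. If $\eta\le\eta_0$, then there are $C^1$ diffeomorphisms $\Phi_n$ of
$\R^d$, $n\in\Z$, such that $\Phi_n(0)=0$, $D\Phi_n(0)=\Id$,
\begin{equation}\label{conj}
(A_n+g_n)\circ\Phi_n=\Phi_{n+1}\circ A_n,
\end{equation}
and $|D\Phi_n(x)|\le2$, $|D\Phi_n^{-1}(x)|\le2$ whenever $|x|_n<\rho/L$.
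\end{theorem}

Multiplying all the norms by $L$ does not change operator norms, so we may take
$L=1$. For the rest of the section we put
\[
\Lambda=2rKe^{N+\delta}/\delta\qquad\text{and assume}\qquad\eta\le1/(2\Lambda).
\]
Since $|A_m^{-1}|\le rKe^N\le\Lambda$, each $A_m+g_m$ is a diffeomorphism of
$\R^d$. So exactly one solution of~\eqref{NL} passes through a given point at a
given time.

\subsection{A Lyapunov--Perron lemma}

Fix a base time $n$ and put $s_m=t_m-t_n$. We call $m\le n$ the \emph{past} and
$m\ge n$ the \emph{future}. Define weights
\[
\omega^{\sigma,\tau}_m=
\begin{cases}
e^{\sigma s_m}&\text{in the past},\\
e^{\tau s_m}&\text{in the future}.
\end{cases}
\]
The weight $\omega=\omega^{\sigma,\tau}$ is \emph{admissible} if $\sigma$ and
$\tau$ lie in the same interval $[\beta_i,\alpha_{i+1}]$, $0\le i\le r$. Let
$\ell(\omega)$ be the Banach space of sequences $w=(w_m)_{m\in\Z}$ in $\R^d$
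with $\|w\|_\omega:=\sup_m|w_m|/\omega_m<\infty$. A change of base time replaces
this norm by an equivalent one, so the set $\ell(\omega)$ does not depend
on~$n$.

\begin{lemma}\label{lem}
Let $\omega$ be admissible.
\begin{enumerate}
\item[(a)] Suppose that each $\phi_m\colon\R^d\to\R^d$ is $\eta h_m$-Lipschitz
from $|\cdot|_m$ to $|\cdot|_{m+1}$, and that
$|\phi_m(0)|\le\kappa h_m\omega_m$. Then
\begin{equation}\label{corr}
w_{m+1}=A_mw_m+\phi_m(w_m),\qquad m\in\Z,
\end{equation}
has exactly one solution in $\ell(\omega)$, and
$\|w\|_\omega\le2\Lambda\kappa$.

\item[(b)] Let $\phi_m(y,w)$ be $C^1$ on $U\times\R^d$, where $U$ is an open
ball in a finite-dimensional normed space. Suppose that {\rm(a)} applies for
each $y\in U$, with solution $w(y)$, and that
\[
|\partial_y\phi_m(y,w_m(y'))|\le\kappa'h_m\omega_m,\qquad y,y'\in U,\ m\in\Z .
\]
Then each $w_m$ is $C^1$ on $U$, and $|Dw_m|\le2\Lambda\kappa'\omega_m$.

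\item[(c)] Two solutions of~\eqref{NL} whose difference lies in $\ell(\omega)$
coincide. For any sequence $x$, the variational equation
$q_{m+1}=(A_m+Dg_m(x_m))q_m$ has only the zero solution in $\ell(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the exponents of $\omega$ lie in $[\beta_i,\alpha_{i+1}]$. Put
$\Pi_j=P_j^1+\dots+P_j^i$ and
\[
\Gamma(m,j)=
\begin{cases}
\cA(m,j)\Pi_j,&j\le m,\\
-\cA(m,j)(\Id-\Pi_j),&j>m.
\end{cases}
\]
For $j\le m$ we have
$e^{\beta_i(t_m-t_j)}\le\omega_m/\omega_j\le e^{\alpha_{i+1}(t_m-t_j)}$. Hence
\eqref{split} gives
\begin{equation}\label{green}
|\Gamma(m,j)|\le rKe^{-\delta|t_m-t_j|}\,\omega_m/\omega_j,\qquad m,j\in\Z .
\end{equation}
Suppose that $|f_j|_{j+1}\le h_j\omega_j$ for all $j$, and put
$w_m=\sum_j\Gamma(m,j+1)f_j$. Since $\omega_j\le e^N\omega_{j+1}$ and $h_j\le1$,
\[
\frac{|w_m|}{\omega_m}\le rKe^N\sum_jh_je^{-\delta|t_m-t_{j+1}|}
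\le rKe^{N+\delta}\int_\R e^{-\delta|t|}\,dt=\Lambda .
\]
The sequence $w$ solves $w_{m+1}=A_mw_m+f_m$, and it is the only solution in
$\ell(\omega)$. Indeed, if $z\in\ell(\omega)$ solves the homogeneous equation,
then $\Gamma(m,j)z_j$ equals $\Pi_mz_m$ for $j\le m$ and $\Pi_mz_m-z_m$ for
$j>m$. By~\eqref{green} it tends to $0$ as $j\to\pm\infty$, so $z=0$.

The solutions of~\eqref{corr} in $\ell(\omega)$ are therefore the fixed points
of the map $w\mapsto\big(\sum_j\Gamma(m,j+1)\phi_j(w_j)\big)_m$. This map has
Lipschitz constant at most $\Lambda\eta\le1/2$, and it sends $0$ to a point of
norm at most $\Lambda\kappa$. This proves~(a).

(b) Fix $y\in U$ and a unit vector $\xi$. For $\nu\ne0$ with $y+\nu\xi\in U$,
the quotient $q=(w(y+\nu\xi)-w(y))/\nu$ lies in $\ell(\omega)$ and solves
$q_{m+1}=A_mq_m+M_mq_m+f_m$, where
\begin{align*}
M_m&=\int_0^1\partial_w\phi_m\big(y+\nu\xi,\,w_m(y)+\theta\nu q_m\big)\,d\theta,\\
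f_m&=\int_0^1\partial_y\phi_m\big(y+\theta\nu\xi,\,w_m(y)\big)\xi\,d\theta .
\end{align*}
Here $|M_m|\le\eta h_m$ and $|f_m|\le\kappa'h_m\omega_m$, so
$\|q\|_\omega\le2\Lambda\kappa'$ by~(a). In particular, each $w_m$ is
continuous. Closed balls of $\ell(\omega)$ are sequentially compact for termwise
convergence, and every termwise limit point of $q$ as $\nu\to0$ solves
\[
q_{m+1}=A_mq_m+\partial_w\phi_m(y,w_m(y))q_m+\partial_y\phi_m(y,w_m(y))\xi .
\]
By~(a), this equation has only one solution in $\ell(\omega)$. Hence the
directional derivative of each $w_m$ exists and is bounded by
$2\Lambda\kappa'\omega_m$. The coefficients of the last equation are continuous
in $y$, so the same compactness and uniqueness show that its solution is
termwise continuous in $y$. Thus $w_m$ is $C^1$.

(c) Apply the uniqueness in~(a) to $\phi_m(w)=g_m(x_m+w)-g_m(x_m)$, where $x$ is
one of the two solutions, and to $\phi_m(w)=Dg_m(x_m)w$.
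\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

Let $\cL$ be the $d$-dimensional space of solutions $y=(y_m)_{m\in\Z}$ of
$y_{m+1}=A_my_m$. For $y\in\cL$ put
\[
y^i=(P_m^iy_m)_m,\qquad y^-=y^1+\dots+y^k,\qquad y^+=y^{k+1}+\dots+y^r .
\]
We shall assign to each $y\in\cL$ a solution $X(y)$ of~\eqref{NL} and define
\[
\Phi_m(y_m)=X(y)_m,\qquad m\in\Z .
\]
Then~\eqref{conj} holds automatically.

For the estimates, fix a base time $n$ and a radius $R>0$. Give $\cL$ the norm
$|y_n|_n$, and let $U\subset\cL$ be the open ball of radius $R$ about $0$. We
write $F\lesssim G$ if $F\le C_RG$ on $U$, where $C_R$ depends only on
$R,K,\delta,N,r$ and is nondecreasing in $R$. For instance, $\eta+R\lesssim1$.
By~\eqref{split},
\begin{equation}\label{yi}
|y_m^i|\lesssim R\,\omega_m^{\alpha_i,\beta_i},\qquad
|Dy_m^i|\lesssim\omega_m^{\alpha_i,\beta_i},
\end{equation}
where terms of sequences are always differentiated with respect to $y$. Each
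correction below is the unique solution of an equation in a space
$\ell(\omega)$, and neither the equation nor the space depends on $n$ or $R$. So
the corrections are defined on all of $\cL$, and the estimates hold for every
choice of $n$ and $R$.

\medskip
\noindent\emph{Step 1: adding the bands one at a time.}
For $i=k,k-1,\dots,1$ we construct a sequence $w^i(y)$, with $C^1$ terms, such
that $\sum_{l=i}^k(y^l+w^l)$ solves~\eqref{NL} and
\begin{equation}\label{wi}
|w_m^i|\lesssim Re^{\alpha_is_m},\qquad
|Dw_m^i|\lesssim(\eta+R)e^{\alpha_is_m}.
\end{equation}
Suppose that this has been done for $i+1,\dots,k$, and let
$p=\sum_{l=i+1}^k(y^l+w^l)$; thus $p=0$ if $i=k$. Then $p$ solves~\eqref{NL},
and \eqref{yi} and~\eqref{wi} give
\[
|p_m|\lesssim R\,\omega_m^{\alpha_i,\beta_k},\qquad
|Dp_m|\lesssim\omega_m^{\alpha_i,\beta_k}.
\]
The sequence $p+y^i+w$ solves~\eqref{NL} exactly when $w$ solves~\eqref{corr}
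with
\[
\phi_m(y,w)=g_m(p_m+y_m^i+w)-g_m(p_m).
\]
We use the first inequality of~\eqref{g} in the past. In the future we use the
second, which also gives $|Dg_m(x)|\le h_m|x|$. Thus
\[
\frac{|\phi_m(y,0)|}{h_m}\le
\begin{cases}
\eta|y_m^i|\lesssim Re^{\alpha_is_m}&\text{in the past},\\
(|p_m|+|y_m^i|)\,|y_m^i|\lesssim Re^{(\beta_k+\beta_i)s_m}&\text{in the future}.
\end{cases}
\]
Since $\beta_k+\beta_i\le\alpha_i$ by~\eqref{band}, Lemma~\ref{lem}(a) applies
with the weight $\omega^{\alpha_i,\alpha_i}$. It yields $w^i$ and the first
bound in~\eqref{wi}.

Next let $y,y'\in U$ and $z=p(y)+y^i+w^i(y')$. Then
\[
\partial_y\phi_m(y,w_m^i(y'))
=Dg_m(z_m)Dy_m^i+\big(Dg_m(z_m)-Dg_m(p_m)\big)Dp_m .
\]
In the past, both terms are $\lesssim\eta h_me^{\alpha_is_m}$. In the future we
have $|z_m|\lesssim Re^{\beta_ks_m}$ and $|z_m-p_m|\lesssim Re^{\beta_is_m}$, so
both terms are
\[
\lesssim Rh_me^{(\beta_k+\beta_i)s_m}\le Rh_me^{\alpha_is_m}.
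\]
Lemma~\ref{lem}(b) shows that $w^i$ has $C^1$ terms and gives the second bound
in~\eqref{wi}. This completes the induction.

The unstable bands are added in the order $j=k+1,\dots,r$, with
$p=\sum_{l=k+1}^{j-1}(y^l+w^l)$, the same formula for $\phi_m$, and the weight
$\omega^{\beta_j,\beta_j}$. Now
$|p_m|\lesssim R\,\omega_m^{\alpha_{k+1},\beta_j}$ and
$|Dp_m|\lesssim\omega_m^{\alpha_{k+1},\beta_j}$, and past and future exchange
roles. In the future, the first inequality of~\eqref{g} produces the factor
$e^{\beta_js_m}$. In the past, the second produces
$e^{(\alpha_{k+1}+\alpha_j)s_m}$, which is at most $e^{\beta_js_m}$
by~\eqref{band}. Hence
\begin{equation}\label{wj}
|w_m^j|\lesssim Re^{\beta_js_m},\qquad
|Dw_m^j|\lesssim(\eta+R)e^{\beta_js_m}.
\end{equation}

We have obtained two solutions of~\eqref{NL}, namely
$u=\sum_{i=1}^k(y^i+w^i)$ and $v=\sum_{j=k+1}^r(y^j+w^j)$. They satisfy
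\begin{equation}\label{uv}
\begin{aligned}
|u_m|&\lesssim R\,\omega_m^{\alpha_1,\beta_k},&\qquad
|Du_m|&\lesssim\omega_m^{\alpha_1,\beta_k},\\
|v_m|&\lesssim R\,\omega_m^{\alpha_{k+1},\beta_r},&
|Dv_m|&\lesssim\omega_m^{\alpha_{k+1},\beta_r}.
\end{aligned}
\end{equation}
By the uniqueness at each stage, $u$ depends only on $y^-$ and vanishes when
$y^-=0$. Likewise, $v$ depends only on $y^+$ and vanishes when $y^+=0$.

\medskip
\noindent\emph{Step 2: adding $u$ and $v$.}
The sequence $u+v+w$ solves~\eqref{NL} exactly when $w$ solves~\eqref{corr} with
\[
\phi_m(y,w)=g_m(u_m+v_m+w)-g_m(u_m)-g_m(v_m).
\]
We use two admissible weights, one decaying and one growing at both ends:
\[
\underline\omega:=\omega^{\alpha_{k+1},\beta_k}\le1\le
\overline\omega:=\omega^{\beta_k,\alpha_{k+1}} .
\]
By \eqref{g} and~\eqref{uv},
$|\phi_m(y,0)|\le2\eta h_m\min\{|u_m|,|v_m|\}\lesssim Rh_m\underline\omega_m$.
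Lemma~\ref{lem}(a) gives a solution $w^0$ with
$|w_m^0|\lesssim R\,\underline\omega_m$, which is also the unique solution in
$\ell(\overline\omega)$. For $y,y'\in U$ and $z=u(y)+v(y)+w^0(y')$,
\[
\begin{split}
\partial_y\phi_m(y,w_m^0(y'))={}&\big(Dg_m(z_m)-Dg_m(u_m)\big)Du_m\\
&+\big(Dg_m(z_m)-Dg_m(v_m)\big)Dv_m .
\end{split}
\]
In the future, the first term is $\lesssim\eta h_m$. The second is
$\lesssim Rh_me^{(\beta_k+\beta_r)s_m}$, because
$|z_m-v_m|\lesssim Re^{\beta_ks_m}$. In the past, the second term is
$\lesssim\eta h_m$. The first is
$\lesssim Rh_me^{(\alpha_{k+1}+\alpha_1)s_m}$, because
$|z_m-u_m|\lesssim Re^{\alpha_{k+1}s_m}$. By~\eqref{gap}, all four bounds are at
most $(\eta+R)h_m\overline\omega_m$. So Lemma~\ref{lem}(b) shows that $w^0$ has
$C^1$ terms and
\begin{equation}\label{w0}
|Dw_m^0|\lesssim(\eta+R)\,\overline\omega_m .
\end{equation}
Define
\begin{equation}\label{X}
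X(y)=u+v+w^0=y+w^0+w^1+\dots+w^r .
\end{equation}
If $u=0$ or $v=0$, then $\phi_m(y,0)=0$ and so $w^0=0$. Therefore
\begin{equation}\label{axes}
X(0)=0,\qquad u(y)=X(y^-),\qquad v(y)=X(y^+).
\end{equation}

\medskip
\noindent\emph{Step 3: the estimate near the origin.}
All weights equal $1$ at $m=n$. By \eqref{wi}, \eqref{wj}, \eqref{w0}
and~\eqref{X}, the map $\Phi_n$ is $C^1$ on $\R^d$, and
$|D\Phi_n-\Id|\lesssim\eta+R$ on the ball $B_n(R)=\{x:|x|_n<R\}$. We can
therefore choose $\eta_0\le1/(2\Lambda)$ and $\rho>0$, depending only on
$K,\delta,N,r$, so that for $\eta\le\eta_0$
\begin{equation}\label{half}
|D\Phi_n-\Id|\le\tfrac12\quad\text{on }B_n(2\rho),\qquad n\in\Z .
\end{equation}
On $B_n(2\rho)$, the map $\Phi_n$ is then injective and has invertible
derivative. Moreover,
\begin{equation}\label{onto}
\Phi_n(B_n(2\rho))\supset B_n(\rho),
\end{equation}
because for $x\in B_n(\rho)$ the map $z\mapsto x+z-\Phi_n(z)$ is a contraction
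of the ball $\{|z|_n\le2|x|_n\}$ into itself.

Since $Dg_m(0)=0$, both partial derivatives of each $\phi_m$ used above vanish
at $(0,0)$. So for $\xi\in\cL$ and $0\le i\le r$, the sequence $Dw^i(0)\xi$
solves the linear equation and lies in $\ell(\omega)$ for an admissible
$\omega$. It vanishes by Lemma~\ref{lem}(c) with $x=0$. Thus $D\Phi_n(0)=\Id$.

\medskip
\noindent\emph{Step 4: $\Phi_n$ is a global diffeomorphism.}
By~\eqref{uv}, $u$ and $Du$ are bounded in the future, while $v$ and $Dv$ are
bounded in the past. The sequence $w^0$ is bounded, and the weight
$\omega^{0,0}=1$ is admissible. Also, $y_m^-\in B_m(2\rho)$ for $m$ near
$+\infty$, and $y_m^+\in B_m(2\rho)$ for $m$ near $-\infty$. These facts reduce
the claim to Step~3.

\emph{Injectivity.} If $\Phi_n(y_n)=\Phi_n(\tilde y_n)$, then $X(y)=X(\tilde y)$,
so
\[
u(y)-u(\tilde y)=v(\tilde y)-v(y)+w^0(\tilde y)-w^0(y).
\]
The left side is bounded in the future and the right side in the past. By
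Lemma~\ref{lem}(c), $u(y)=u(\tilde y)$. By~\eqref{axes}, this says that
$\Phi_m(y_m^-)=\Phi_m(\tilde y_m^-)$ for all $m$. Taking $m$ near $+\infty$
gives $y^-=\tilde y^-$. In the same way $v(y)=v(\tilde y)$, and taking $m$ near
$-\infty$ gives $y^+=\tilde y^+$.

\emph{Invertibility of the derivative.} Let $\xi\in\cL$ satisfy
$D\Phi_n(y_n)\xi_n=0$. Then $DX(y)\xi=0$ at all times by~\eqref{conj}, so
\[
Du(y)\xi+Dv(y)\xi=-Dw^0(y)\xi\in\ell(\overline\omega).
\]
The first summand is bounded in the future and the second in the past, so both
lie in $\ell(\overline\omega)$. They solve the variational equations along
$u(y)$ and $v(y)$, and hence vanish by Lemma~\ref{lem}(c). By~\eqref{axes},
$D\Phi_m(y_m^\pm)\xi_m^\pm=0$ for all $m$. Taking $m$ near $\mp\infty$ gives
$\xi^\pm=0$.

\emph{Surjectivity.} Let $x$ be any solution of~\eqref{NL}. Put $p_m=x_m$ for
$m<n$ and $p_m=0$ for $m\ge n$. The sequence $p+w$ solves~\eqref{NL} exactly
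when $w$ solves~\eqref{corr} with
\[
\phi_m(w)=A_mp_m+g_m(p_m+w)-p_{m+1}.
\]
As $\phi_m(0)=0$ for $m\ne n-1$, Lemma~\ref{lem}(a) provides such a $w$ in
$\ell(\underline\omega)$. The solution $p+w$ tends to $0$ in the future, so at
some time $m$ it lies in $B_m(\rho)$. By~\eqref{onto}, $p+w=X(y')$ for some
$y'\in\cL$. Consequently $u(y')-x$ is bounded in the past. Cutting off the other
half of $x$, we find in the same way $y''\in\cL$ such that $v(y'')-x$ is bounded
in the future. For $y=(y')^-+(y'')^+$, the difference
\[
X(y)-x=u(y')+v(y'')+w^0(y)-x
\]
is bounded on $\Z$. So $X(y)=x$ by Lemma~\ref{lem}(c), and $\Phi_n$ is onto.

Thus $\Phi_n$ is a $C^1$ diffeomorphism of $\R^d$. By \eqref{half}
and~\eqref{onto}, we have $|D\Phi_n|\le2$ and $|D\Phi_n^{-1}|\le2$ on
$B_n(\rho)$. \qed

\section{Smooth linearization under polynomial dichotomy}\label{sec:main}

The following statement is \cite[Theorem~3]{BDZ}, with two small additions: the
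conjugacies are tangent to the identity at $0$, and the threshold $c_0$ does not
depend on $L$. The cases $k=0$ and $k=r$ are allowed, and the first inequality
in~\eqref{spec} is then omitted.

\begin{theorem}\label{thm:main}
Let $(A_n)_{n\in\N}$ have a nonuniform strong polynomial dichotomy, with
$\varepsilon$ as in Definition~{\rm\ref{def:dich}}. Let $\Sigma$ be its spectrum
with respect to the norms~\eqref{lyap}, or any other norms
satisfying~\eqref{norms}. Suppose that
$\Sigma=\bigcup_{i=1}^r[\log_2a_i,\log_2b_i]$, where
\[
0<a_1\le b_1<\dots<a_k\le b_k<1<a_{k+1}\le b_{k+1}<\dots<a_r\le b_r
\]
and
\begin{equation}\label{spec}
\begin{gathered}
a_{k+1}/b_k>\max\{b_r,a_1^{-1}\},\\
b_i/a_i<b_k^{-1}\quad(1\le i\le k),\qquad b_j/a_j<a_{k+1}\quad(k<j\le r).
\end{gathered}
\end{equation}
Then there is $c_0>0$ with the following property. Let $g_n\colon\R^d\to\R^d$,
$n\in\N$, be $C^1$ maps with $g_n(0)=0$, $Dg_n(0)=0$ and
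\begin{equation}\label{gmain}
\|Dg_n(x)\|\le\frac{c}{(n+1)^{1+2\varepsilon}},\qquad
\|Dg_n(x)-Dg_n(x')\|\le\frac{L\,\|x-x'\|}{(n+1)^{1+2\varepsilon}}
\end{equation}
for all $x,x'\in\R^d$, where $0<c\le c_0$ and $L>0$. Then there are $C^1$
diffeomorphisms $\psi_n$ of $\R^d$ with $\psi_n(0)=0$, $D\psi_n(0)=\Id$ and
\[
\psi_{n+1}\circ(A_n+g_n)=A_n\circ\psi_n,\qquad n\in\N,
\]
and there are $\tilde M,\tilde\rho>0$ such that, for all $n\in\N$,
\[
\|D\psi_n(x)\|\le\tilde Mn^{2\varepsilon},\quad
\|D\psi_n^{-1}(x)\|\le\tilde Mn^{2\varepsilon}
\qquad\text{if }\|x\|\le\tilde\rho\,n^{-2\varepsilon}.
\]
\end{theorem}

\begin{proof}
Choose $\alpha_i<\log_2a_i$ and $\beta_i>\log_2b_i$, and let $N$ exceed all
$|\alpha_i|$ and $|\beta_i|$. The inequalities~\eqref{spec} are strict. So if
$\alpha_i$ and $\beta_i$ are close enough to $\log_2a_i$ and $\log_2b_i$, they
are ordered as in Section~\ref{sec:line} and satisfy \eqref{band}
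and~\eqref{gap}. With $t_m=\log m$, Proposition~\ref{prop} gives~\eqref{split}
for $m,n\ge1$. Decreasing $\delta$, we may assume that
$2\delta\le\beta_i-\alpha_i$ for all $i$.

For $m\le0$ put $t_m=m-1$ and
\[
|\cdot|_m=|\cdot|_1,\qquad P_m^i=P_1^i,\qquad
A_m=\sum_{i=1}^re^{(\alpha_i+\beta_i)/2}P_1^i,\qquad g_m=0 .
\]
Then~\eqref{split} also holds for $m,n\le1$. Factoring through time $1$, we
obtain it for all $m,n\in\Z$, with $K^2$ in place of $K$.

For $m\ge1$ we have $\frac1{m+1}\le h_m=\log(1+\frac1m)\le1$. By~\eqref{norms},
an operator $T$ from time $m$ to time $m+1$ satisfies
$|T|\le C(m+1)^{2\varepsilon}\|T\|$. Hence~\eqref{gmain} implies~\eqref{g}, with
$\eta=Cc$ and with $CL$ in place of $L$.

Put $c_0=\eta_0/C$, apply Theorem~\ref{thm:line}, and let $\psi_n=\Phi_n^{-1}$.
The conjugacy relation follows from~\eqref{conj}. Let
$\tilde\rho=\rho/(2C^2L)$. If $\|x\|\le\tilde\rho\,n^{-2\varepsilon}$, then
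$|x|_n<\rho/(CL)$, and so
\[
\|D\psi_n^{\pm1}(x)z\|\le|D\psi_n^{\pm1}(x)z|_n\le2|z|_n
\le2Cn^{2\varepsilon}\|z\|,\qquad z\in\R^d .
\]
Thus we can take $\tilde M=2C$.
\end{proof}

\begin{remark}
The continuous time result \cite[Theorem~5]{BDZ} is derived there from the
theorem above by discretization, and we do not repeat that derivation. We have
not treated the H\"older results of~\cite{BDZ}, which omit the gap condition, or
the Hilbert space variant sketched in that paper. Our proof of
Lemma~\ref{lem}(b) uses finite dimension.
\end{remark}

\section{Appendix}

We prove Proposition~\ref{prop}. The argument is the usual one for dichotomies
on a half-line; compare \cite{Cop,SS} and \cite[Appendix~B]{BDZ}.

Let $J_0<\dots<J_r$ be the components of $\R\setminus\Sigma$. For
$\tau\notin\Sigma$ there are invariant projections $P_n$ and constants
$K,\lambda>0$, all depending on $\tau$, such that
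\begin{equation}\label{shift}
\begin{aligned}
|\cA(m,n)P_n|&\le K(m/n)^{\tau-\lambda},&\quad&m\ge n,\\
|\cA(m,n)Q_n|&\le K(m/n)^{\tau+\lambda},&&m\le n.
\end{aligned}
\end{equation}
Let $S_\sigma=\{x\in\R^d:|\cA(m,1)x|_m=O(m^\sigma)\text{ as }m\to\infty\}$. If
$|\sigma-\tau|<\lambda$, then $S_\sigma=\Ima P_1$. Indeed, the first bound
in~\eqref{shift} gives $\Ima P_1\subset S_\sigma$, and for $x\in S_\sigma$ the
second gives $|Q_1x|\le Km^{-\tau-\lambda}|\cA(m,1)x|\to0$. So $S_\sigma$ equals
a fixed subspace $V_i$ for all $\sigma\in J_i$.

The spaces $S_\sigma$ increase with $\sigma$. By the two growth bounds in the
definition of a strong dichotomy, $S_\sigma=\{0\}$ for $\sigma$ near $-\infty$
and $S_\sigma=\R^d$ for $\sigma$ near $+\infty$. Thus
$\{0\}=V_0\subset\dots\subset V_r=\R^d$. Choose subspaces $E_i$ with
$V_i=V_{i-1}\oplus E_i$, let $P_1^i$ be the projections associated with
$\R^d=E_1\oplus\dots\oplus E_r$, and put
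\[
P_n^i=\cA(n,1)P_1^i\cA(1,n),\qquad \Pi_n^i=P_n^1+\dots+P_n^i,\qquad\Pi_n^0=0 .
\]

Let $\tau\in J_i$, with $P_n$ as in~\eqref{shift}. The projections $\Pi_1^i$ and
$P_1$ have the same image, so their difference $T=\Pi_1^i-P_1$ satisfies
$T=P_1TQ_1$. Hence, for all $m,n\ge1$,
\[
\begin{split}
|\cA(m,n)(\Pi_n^i-P_n)|&=|\cA(m,1)P_1\,T\,\cA(1,n)Q_n|\\
&\le K^2|T|\,m^{\tau-\lambda}n^{-\tau-\lambda}\le K^2|T|\,(m/n)^\tau .
\end{split}
\]
Together with~\eqref{shift}, this gives a constant $K_\tau$ such that
\[
\begin{aligned}
|\cA(m,n)\Pi_n^i|&\le K_\tau(m/n)^\tau,&\quad&m\ge n,\\
|\cA(m,n)(\Id-\Pi_n^i)|&\le K_\tau(m/n)^\tau,&&m\le n.
\end{aligned}
\]
In particular, $|\Pi_n^i|$ is bounded in $n$. Now
$P_n^i=\Pi_n^i(\Id-\Pi_n^{i-1})=(\Id-\Pi_n^{i-1})\Pi_n^i$. For $m\ge n$, use the
first bound with some $\tau\in J_i$ smaller than $\beta_i$. For $m\le n$, use
the second bound, with $i-1$ in place of $i$ and some $\tau\in J_{i-1}$ larger
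than $\alpha_i$. The proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{BD} L. Backes and D. Dragi\v cevi\'c, \emph{Shadowing for nonautonomous
dynamics}, Adv. Nonlinear Stud. \textbf{19} (2019), 425--436.

\bibitem{BDZ} L. Backes, D. Dragi\v cevi\'c and W. M. Zhang, \emph{Smooth
linearization of nonautonomous dynamics under polynomial behaviour}, preprint
(2022), arXiv:2210.04804.

\bibitem{BDZ26} L. Backes, D. Dragi\v cevi\'c and W. M. Zhang, \emph{Smooth
linearization of nonautonomous dynamics under general dichotomic behaviour},
preprint (2026), arXiv:2605.04184.

\bibitem{BV} L. Barreira and C. Valls, \emph{Polynomial growth rates}, Nonlinear
Anal. \textbf{71} (2009), 5208--5219.

\bibitem{Bel} G. R. Belitskii, \emph{Functional equations and the conjugacy of
diffeomorphisms of finite smoothness class}, Funct. Anal. Appl. \textbf{7}
(1973), 268--277.

\bibitem{BS} A. J. Bento and C. Silva, \emph{Stable manifolds for nonuniform
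polynomial dichotomies}, J. Funct. Anal. \textbf{257} (2009), 122--148.

\bibitem{Cop} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture
Notes in Math. \textbf{629}, Springer, Berlin, 1978.

\bibitem{DS} D. Dragi\v cevi\'c and C. M. Silva, \emph{Generalized dichotomies
via time rescaling}, preprint (2025), arXiv:2501.06630.

\bibitem{DZZ} D. Dragi\v cevi\'c, W. N. Zhang and W. M. Zhang, \emph{Smooth
linearization of nonautonomous difference equations with a nonuniform
dichotomy}, Math. Z. \textbf{292} (2019), 1175--1193.

\bibitem{Har} P. Hartman, \emph{On local homeomorphisms of Euclidean spaces},
Bol. Soc. Mat. Mexicana \textbf{5} (1960), 220--241.

\bibitem{Pal} K. J. Palmer, \emph{Exponential dichotomies, the shadowing lemma
and transversal homoclinic points}, Dynamics Reported \textbf{1} (1988),
265--306.

\bibitem{Per} O. Perron, \emph{Die Stabilit\"atsfrage bei
Differentialgleichungen}, Math. Z. \textbf{32} (1930), 703--728.

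\bibitem{RS1} H. M. Rodrigues and J. Sol\`a-Morales, \emph{Linearization of
class $C^1$ for contractions on Banach spaces}, J. Differ. Equ. \textbf{201}
(2004), 351--382.

\bibitem{RS2} H. M. Rodrigues and J. Sol\`a-Morales, \emph{Smooth linearization
for a saddle on Banach spaces}, J. Dynam. Differential Equations \textbf{16}
(2004), 767--793.

\bibitem{SS} R. J. Sacker and G. R. Sell, \emph{A spectral theory for linear
differential systems}, J. Differ. Equ. \textbf{27} (1978), 320--358.

\bibitem{Ste} S. Sternberg, \emph{Local contractions and a theorem of
Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\bibitem{ZZJ} W. M. Zhang, W. N. Zhang and W. Jarczyk, \emph{Sharp regularity of
linearization for $C^{1,1}$ hyperbolic diffeomorphisms}, Math. Ann.
\textbf{358} (2014), 69--113.

\end{thebibliography}

\end{document}
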